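\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Short Proofs for Testing Decision Makers\\ without Counterfactuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision-maker pulls one arm of a bandit in each period, and a rival adviser names the arm he would have pulled. An observer sees both choices, but only the payoff of the pulled arm. Babichenko (2026) proved that when the choices are simultaneous, averaging a suitable score reveals which of the two strategic agents is better informed, even in a changing environment.

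We give a short, constructive proof of this theorem. A better-informed adviser wins by naming each arm with probability proportional to the decision-maker's estimate of its payoff divided by his own. The verification is the inequality between the arithmetic and harmonic means, and it yields an explicit winning margin. It needs no equilibrium analysis, minimax theorem, or compactness argument.

We also shorten the proofs of the two accompanying impossibility theorems, on welfare and on sequential choices. The first follows by adding two linear inequalities, and the second by inspecting the signs of finitely many affine functions.
\end{abstract}

\section{Introduction}

\emph{``\dots it is an error to believe that rigor in the proof is the enemy of simplicity.''}

\hspace*{\fill} David Hilbert, \emph{Mathematical Problems}

\vspace{3mm}

An opposition can always claim that its policy would have worked better, because its policy is never tried. \citet{Bab} models this situation as a contest between a \emph{decision-maker} (DM), whose choices are carried out, and an \emph{adviser} (AD), whose choices are only recorded. One of them knows more than the other. The public announces a test in advance, and each agent then plays in order to be selected by it.

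The main positive theorem of \citet{Bab} says that a weighted version of matching pennies is a successful test. The test is easy to describe, but the proof is indirect in its harder case, where the AD knows more. It shows that every strategy of the DM can be exploited, and concludes from the minimax theorem that a good strategy for the AD exists. This leaves a concrete question:

\begin{center}
\emph{What should a better-informed adviser actually recommend?}
\end{center}

The answer fits in one formula. Once the formula is written down, the theorem can be checked by a short computation.

\subsection{Main Results}

We reprove the three theorems of \citet{Bab} in full, with the same numbering. They concern \emph{scoring tests}, which select an agent by the sign of a long-run average score.

\begin{enumerate}
\item Under simultaneous decisions, some scoring test identifies the more-informed agent in every changing environment (Theorem~\ref{theo:simul}). Our proof exhibits a winning strategy for each agent, and an explicit margin for the AD.
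\item With two arms, an identifying scoring test cannot guarantee a fraction $c>1/2$ of the optimal welfare (Theorem~\ref{theo:welfare}).
\item Under sequential decisions, every scoring test fails in some fixed environment (Theorem~\ref{theo:seq}). Our proof covers every number $n\ge 2$ of arms.
\end{enumerate}

No result of \citet{Bab} is assumed. The outside tools are the Azuma--Hoeffding inequality, which passes from one period to the long run, and, for Theorem~\ref{theo:welfare} only, the minimax theorem for finite games.

\paragraph{A high-level intuition of the proof techniques.}
Let $e_a$ and $m_a$ be the expected payoffs of arm $a$ in the eyes of the less-informed and the more-informed agent. A more-informed AD names arm $a$ with probability proportional to $e_a/m_a$. Whichever arm the DM pulls, her expected score is then a positive multiple of $\E[H]-1$, where $H$ is the harmonic mean of the ratios $m_a/e_a$. Each ratio has expectation $1$, so $\E[H]\le 1$. Equality requires all the ratios to coincide, and in that case the extra information never changes the best arm.

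\subsection{Related Literature}

The model and the three theorems are due to \citet{Bab}, and we know of no other proofs of them. We keep his scoring function and his strategy for the DM. In the proof of Theorem~\ref{theo:welfare} we also keep his instance, his choice of three priors, and his device of making the informational advantage a rare event. The arguments that we replace are the following.

For Theorem~\ref{theo:simul}, the original proof shows that the DM has a unique optimal strategy in each game with a common belief, and that this strategy reveals the best arms. It then applies the minimax theorem to the game with incomplete information, and uses compactness over information structures to make the AD's margin uniform in time. Our strategy for the AD replaces all of these steps. For Theorem~\ref{theo:welfare}, the original proof determines the signs of six scores by cases and solves the resulting $2\times2$ games. We do neither. For Theorem~\ref{theo:seq}, it studies auxiliary games against nature and the geometry of nature's optimal strategies. We need no auxiliary games.

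Some of our ingredients are classical. Mixing in inverse proportion to the stakes is the textbook solution of a diagonal hide-and-seek game; see \citet{vN53} for hide-and-seek games. Our estimate of the margin is the familiar Cauchy--Schwarz bound of an $L^1$ distance by a $\chi^2$ distance. The proof of Theorem~\ref{theo:seq} uses the two-move case of the determinacy of finite games of perfect information, usually credited to Zermelo.

Comparisons of experts who announce probabilistic forecasts, rather than choose actions, are studied by \citet{AW} and \citet{KS}. For a fuller account of the background we refer to \citet{Bab}.

\section{Model}\label{sec:model}

We use the model of \citet{Bab}, written in terms of signals. There are $n\ge2$ arms, indexed by $[n]=\{1,\dots,n\}$, and a constant $K>1$. In a given period the arms have random realizations $X=(X_1,\dots,X_n)\in[1,K]^n$, which may be correlated.

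\paragraph{Information about $X$.}
The less-informed agent sees a signal $J$, and the more-informed agent sees a pair $(J,J')$. An \emph{information structure} $I$ is a finitely supported joint law of $(X,J,J')$. We write
\[
e_a=\E[X_a\mid J],\qquad m_a=\E[X_a\mid J,J'],\qquad
\Delta(I)=\E\Big[\max_a m_a\Big]-\E\Big[\max_a e_a\Big].
\]
Thus $\Delta(I)\geq 0$ is what the additional signal is worth to someone who wants to pull the best arm.

\paragraph{The repeated environment.}
An \emph{environment} is a sequence $(I[t])_{t\in\N}$ of information structures, drawn from independently across periods, with the same agent more informed throughout. It is known to the agents but not to the test. It is \emph{fixed} if $I[t]$ does not depend on $t$; a general environment is called \emph{changing}. The more-informed agent is \emph{strictly more informed} if $\inf_t\Delta(I[t])>0$.

\paragraph{Decision-Maker and Adviser.}
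In each period the DM chooses an arm $a$, the AD chooses an arm $b$, and the test observes $(a,b,X_a)$. Each agent randomizes privately, with probabilities that may depend on the past and on that agent's current signals. Under \emph{simultaneous decisions} neither sees the other's current choice. Under \emph{sequential decisions} one agent, the \emph{leader}, always moves first, and the \emph{follower} sees this move. In both cases $(a,b)$ is independent of $X$ given the past and $(J,J')$.

\paragraph{Scoring Tests.}
A \emph{scoring test} consists of a real function $s(a,b,u)$ and a tie-breaking agent. Let $S_t$ be the value of $s(a,b,X_a)$ in period $t$, and let
\[
L=\liminf_{T\to\infty}\frac1T\sum_{t\le T}S_t .
\]
The test selects the DM if $L>0$, the AD if $L<0$, and the tie-breaking agent if $L=0$. Each agent maximizes the probability of being selected. This defines a zero-sum game $\Gamma(s)$, whose payoff is the probability that the DM is selected.

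\begin{definition}
A scoring test \emph{identifies the more-informed agent} if $\Gamma(s)$ has value $1$ whenever the DM is strictly more informed, and value $0$ whenever the AD is.
\end{definition}

\paragraph{Welfare.}
In a fixed environment, the welfare of a strategy profile is the lower limit of the time averages of $\E[X_a]$. Let $W(s)$ be the lowest welfare of an equilibrium of $\Gamma(s)$. Let $U^*_{DM}$ be $\E[\max_a m_a]$ if the DM is the more-informed agent, and $\E[\max_a e_a]$ otherwise. The test \emph{achieves a $c$-fraction of the welfare} if $W(s)\ge c\,U^*_{DM}$ in every fixed environment.

\section{Results}\label{sec:results}

The ideas are explained in Section~\ref{sec:intuition}, and the complete proofs are in Appendix~\ref{ap:proofs}. Decisions are simultaneous until Section~\ref{sec:seq}. Consider the scoring function
\begin{equation}\label{eq:score}
s(a,b,u)=u\,\big(n\cdot\mathbf 1_{\{a=b\}}-1\big),
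\end{equation}
with the DM as the tie-breaking agent. This is the function of \citet{Bab}, multiplied by $n-1$.

\begin{theorem}\label{theo:simul}
Under simultaneous decisions, the test \eqref{eq:score} identifies the more-informed agent in every changing environment. More precisely, the following hold almost surely, against every strategy of the opponent.
\begin{enumerate}
\item A more-informed DM who pulls each arm $a$ with probability proportional to $1/m_a$ obtains $L\geq 0$.
\item A more-informed AD who names each arm $a$ with probability proportional to $e_a/m_a$ obtains $L\le-\big(\frac{\epsilon}{nK}\big)^2$, where $\epsilon=\inf_t\Delta(I[t])$.
\end{enumerate}
\end{theorem}

\subsection{A Finite-Horizon Analogue}

Following \citet{Bab}, stop after $T$ periods and select the DM if and only if $\sum_{t\le T}S_t\ge-T^{3/4}$. The margin in Theorem~\ref{theo:simul} tells us how long is long enough.

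\begin{corollary}\label{cor:finite}
Suppose that $\Delta(I[t])\ge\epsilon>0$ for all $t$, and that $T\ge16(nK/\epsilon)^8$. With the strategy of Theorem~\ref{theo:simul}, the more-informed agent is selected with probability at least $1-\exp\big(-\sqrt T/(8n^2K^2)\big)$.
\end{corollary}

\subsection{Interplay Between Identification and Welfare}

The DM's strategy in Theorem~\ref{theo:simul} puts the least weight on the best arm. A different score can reduce the damage, but cannot remove it.

\begin{theorem}\label{theo:welfare}
Let $n=2$ and $c>1/2$. Under simultaneous decisions, a scoring test that identifies the more-informed agent in all fixed environments does not achieve a $c$-fraction of the welfare. The failure occurs with one safe arm, one risky arm, and a strictly more-informed DM.
\end{theorem}

As in \citet{Bab}, the realizations used in the proof, and hence $K$, depend on $c$.

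\subsection{Sequential Decisions}\label{sec:seq}

\begin{theorem}\label{theo:seq}
Let $n\ge2$, and let decisions be sequential, with either agent as the leader. For every scoring test there is a fixed environment, with independent arms, in which one agent is strictly more informed and the other can ensure being selected almost surely. Hence no scoring test identifies the more-informed agent.
\end{theorem}

\section{Intuition Behind the Proofs}\label{sec:intuition}

All three proofs take place within a single period. To return to the repeated game, let $\F_t$ be the $\sigma$-field generated by everything that happens up to the end of period $t$. A strategy of the DM \emph{secures} a number $\gamma$ if $\E[S_t\mid\F_{t-1}]\ge\gamma$ for all $t$, against every strategy of the AD. For the AD, the inequality is reversed. We call $\gamma$ \emph{favorable} to the agent whom the test selects when $L=\gamma$.

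\begin{lemma}\label{lem:avg}
Suppose that the scores are bounded. If the DM's strategy secures $\gamma$, then $L\ge\gamma$ almost surely. If the AD's strategy secures $\gamma$, then $L\le\gamma$ almost surely. In particular, an agent who secures a number favorable to that agent is selected almost surely.
\end{lemma}

\begin{proof}
The Azuma--Hoeffding inequality \citep{Hoe,Azu} states that martingale differences with $|\xi_t|\le C$ satisfy $\Prob[\sum_{t\le T}\xi_t\ge\lambda]\le\exp(-\lambda^2/(2C^2T))$ for $\lambda>0$. If $|S_t|\le M$, it applies to $\xi_t=S_t-\E[S_t\mid\F_{t-1}]$ and to $-\xi_t$, with $C=2M$. Hence
\begin{equation}\label{eq:azuma}
\Prob\Big[\pm\sum_{t\le T}\xi_t\ge T^{3/4}\Big]\le\exp\Big(-\frac{\sqrt T}{8M^2}\Big)
\end{equation}
for each choice of sign. These bounds are summable, so $\frac1T\sum_{t\le T}\xi_t\to0$ almost surely by the Borel--Cantelli lemma. The claims follow.
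\end{proof}

The scores are bounded for the test \eqref{eq:score}, and for any test in a fixed environment. Note also that a strategy that wins almost surely against everything forms an equilibrium with any strategy of the opponent, and so determines the value of $\Gamma(s)$.

\paragraph{Proof Idea of Theorem~\ref{theo:simul}.}
The AD wants to avoid matching the DM when her arm pays more than she expects. He therefore shifts weight away from the arms with a large ratio $y_a=m_a/e_a$. Choosing weights proportional to $1/y_a$ makes the product of $y_a$ and the weight of $a$ the same for all arms. As a result, the DM has no arm at which to escape, and we never need to know her strategy.

\begin{example}
Let $X$ be $(1,2)$ or $(2,1)$ with equal probabilities. The AD sees $X$ and the DM sees nothing, so $e=(\frac32,\frac32)$ and $m=X$. The AD names the worse arm with probability $\frac23$. Either action of the DM then has expected score
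\[
\tfrac12\cdot1\cdot\big(\tfrac43-1\big)+\tfrac12\cdot2\cdot\big(\tfrac23-1\big)=-\tfrac16=\tfrac32\big(\tfrac89-1\big),
\]
where $\frac89$ is the harmonic mean of the ratios $\frac23$ and $\frac43$.
\end{example}

\paragraph{Proof Idea of Theorem~\ref{theo:welfare}.}
Let $p$ be the probability that the risky arm pays a huge prize. The condition that a mixed action protects the DM's score is linear jointly in $p$ and in the odds of playing safe. Good welfare at $p=0$ requires odds above $1$. By linearity, nearly the same odds protect her at a small positive $p$, where the risky arm is already far better.

\paragraph{Proof Idea of Theorem~\ref{theo:seq}.}
The expected score of an action pair depends on the distribution of only one arm. If all the arms have distributions in a suitable short interval, its sign does not depend on them at all. The agents then face a two-move game in which the winner of each action pair is known in advance. One of them can win this game without any information, and we give the information to the other.

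\section{Discussion}

The proof of Theorem~\ref{theo:simul} never uses the finiteness of the sets of signals and realizations. It applies as written to arbitrary signals and to realizations with arbitrary distributions on $[1,K]^n$. In particular, the margin is unaffected if the number of signals grows with time. We have not tried to optimize the margin.

We have treated the three theorems of \citet{Bab}, and not his supplementary propositions on sequential decisions with a safe arm or on general tests. His question about the power of tests other than scoring tests is not addressed by our arguments, which rely on Lemma~\ref{lem:avg}.

\begin{thebibliography}{9}

\bibitem[Al-Najjar and Weinstein(2008)]{AW}
N.~I. Al-Najjar and J.~Weinstein.
Comparative testing of experts.
\emph{Econometrica}, 76(3):541--559, 2008.

\bibitem[Azuma(1967)]{Azu}
K.~Azuma.
Weighted sums of certain dependent random variables.
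\emph{T\^ohoku Mathematical Journal}, 19:357--367, 1967.

\bibitem[Babichenko(2026)]{Bab}
Y.~Babichenko.
Testing decision makers without counterfactuals.
arXiv:2606.02095, 2026.

\bibitem[Hoeffding(1963)]{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Kavaler and Smorodinsky(2019)]{KS}
I.~Kavaler and R.~Smorodinsky.
On comparison of experts.
\emph{Games and Economic Behavior}, 118:94--109, 2019.

\bibitem[von Neumann(1928)]{vN28}
J.~von Neumann.
Zur Theorie der Gesellschaftsspiele.
\emph{Mathematische Annalen}, 100:295--320, 1928.

\bibitem[von Neumann(1953)]{vN53}
J.~von Neumann.
A certain zero-sum two-person game equivalent to the optimal assignment problem.
In \emph{Contributions to the Theory of Games II}, pages 5--12. Princeton University Press, 1953.

\end{thebibliography}

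\appendix

\section{Proofs of the Results in Section~\ref{sec:results}}\label{ap:proofs}

\subsection{Proof of Theorem~\ref{theo:simul}}

Fix a period and condition on the past, which does not affect the law of $(X,J,J')$. Let $\alpha$ and $\beta$ be the mixed actions of the DM and the AD, each a function of that agent's current signals. The score $S$ of the period satisfies
\begin{equation}\label{eq:exp}
\E[S\mid J,J']=\sum_a\alpha_a m_a\,(n\beta_a-1).
\end{equation}

\paragraph{The DM is more informed.}
Under her strategy, $\alpha_am_a$ does not depend on $a$. Since $\sum_a(n\beta_a-1)=0$, the sum \eqref{eq:exp} vanishes. So she secures $0$.

\paragraph{The AD is more informed.}
Put $y_a=m_a/e_a$, so that $\E[y_a\mid J]=1$, and let $H=n/\sum_a y_a^{-1}$ be the harmonic mean of $y_1,\dots,y_n$. Expanding the squares gives the arithmetic--harmonic mean inequality in the form
\begin{equation}\label{eq:amhm}
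\sum_a y_a-nH=\sum_a\frac{(y_a-H)^2}{y_a}\ \ge\ 0 .
\end{equation}
In particular, $\E[H\mid J]\le1$. The AD's strategy is $\beta_a=H/(ny_a)$, so $m_a(n\beta_a-1)=e_aH-m_a$. Both $\alpha$ and $e$ depend only on $J$, and every $e_a$ is at least $1$. Hence \eqref{eq:exp} gives
\begin{equation}\label{eq:neg}
\E[S\mid J]=\Big(\sum_a\alpha_ae_a\Big)\big(\E[H\mid J]-1\big)\ \le\ \E[H\mid J]-1 .
\end{equation}

It remains to bound $1-\E[H]$ from below. Let $D=\sum_a|y_a-H|$, and let $i=i(J)$ be an arm that maximizes $e_i$. For every arm $a$ we have $y_a\le y_i+D$, and so
\[
m_a=e_ay_a\le e_i(y_i+D)\le m_i+KD .
\]
Since $\E[m_i]=\E[e_i]=\E[\max_ae_a]$, it follows that $\epsilon\le\Delta(I[t])\le K\,\E[D]$. By the Cauchy--Schwarz inequality and \eqref{eq:amhm},
\[
\Big(\frac{\epsilon}{K}\Big)^2\le\big(\E[D]\big)^2
\le\E\Big[\sum_ay_a\Big]\cdot\E\Big[\sum_a\frac{(y_a-H)^2}{y_a}\Big]
=n^2\big(1-\E[H]\big).
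\]
Together with \eqref{eq:neg}, this shows that the AD secures $-\big(\frac{\epsilon}{nK}\big)^2$.

Lemma~\ref{lem:avg} now gives both bounds on $L$. Ties go to the DM, and $\epsilon>0$ when the AD is strictly more informed, so the test identifies the more-informed agent. \qed

\subsection{Proof of Corollary~\ref{cor:finite}}

Let $\delta=(\frac{\epsilon}{nK})^2$, so that the assumption on $T$ reads $\delta T\ge2T^{3/4}$. Take $\xi_t$ as in Lemma~\ref{lem:avg}. A more-informed DM secures $0$, so she loses only if $\sum_{t\le T}\xi_t<-T^{3/4}$. A more-informed AD secures $-\delta$, so he loses only if $\sum_{t\le T}\xi_t\ge\delta T-T^{3/4}\ge T^{3/4}$. Apply \eqref{eq:azuma} with $M=nK$. \qed

\subsection{Proof of Theorem~\ref{theo:welfare}}

We may assume that $c\le1$. Fix $k>3/(2c-1)$; in particular $k>3$. Arm~1 always pays $k$, and arm~2 pays $1$ or $K=k^3$. Suppose that $s$ identifies the more-informed agent, and that $W(s)\ge c\,U^*_{DM}$ in every fixed environment with these arms and a strictly more-informed DM.

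Let $G(p)$ be the one-period game without signals in which arm~2 pays $k^3$ with probability $p$. The mean of arm~2 is then $\mu(p)=1-p+pk^3$. The DM's two rows of expected scores are the vectors $x,z(p)\in\R^2$ given by
\[
x_b=s(1,b,k),\qquad z_b(p)=(1-p)\,s(2,b,1)+p\,s(2,b,k^3).
\]
Call a probability $\alpha\in[0,1]$ of pulling arm~2 \emph{admissible at $p$} if, coordinatewise,
\begin{equation}\label{eq:adm}
(1-\alpha)\,x+\alpha\,z(p)\ge0 .
\end{equation}

\begin{lemma}\label{lem:adm}
For every $p\in[0,1]$ some $\alpha$ is admissible at $p$, and every such $\alpha$ satisfies
\begin{equation}\label{eq:wel}
(1-\alpha)k+\alpha\mu(p)\ge c\max\{k,\mu(p)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G'$ be the one-period game in which $X_2$ is uniform on $\{1,k^3\}$ and only the DM sees it. By the minimax theorem \citep{vN28}, every finite zero-sum game has a value that both players can guarantee with mixed strategies. Let $v(p)$ and $v'$ be the values of $G(p)$ and $G'$.

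For $\eta\in(0,1]$, consider the fixed environment in which a coin seen by both agents selects $G'$ with probability $\eta$, and $G(p)$ otherwise. The DM is strictly more informed, because $1<k<k^3$. The AD can secure $(1-\eta)v(p)+\eta v'$, so by Lemma~\ref{lem:avg} this number must be favorable to the DM. Letting $\eta\to0$ gives $v(p)\ge0$, so an admissible $\alpha$ exists. Taking $\eta=1$ shows that $v'$ is favorable to the DM.

Now let $\alpha$ be admissible at $p$. By playing $\alpha$ in $G(p)$ and optimally in $G'$, the DM secures $\eta v'$, which is favorable to her. She thus wins almost surely, and this strategy is part of an equilibrium. Comparing its welfare with $U^*_{DM}$, we get
\[
(1-\eta)\big[(1-\alpha)k+\alpha\mu(p)\big]+\eta k^3\ \ge\ W(s)\ \ge\ c\,(1-\eta)\max\{k,\mu(p)\}.
\]
Letting $\eta\to0$ proves \eqref{eq:wel}.
\end{proof}

Let $\alpha_0$ be admissible at $0$ and $\alpha_1$ admissible at $1$. By \eqref{eq:wel}, we have $\alpha_0\le1-c+\frac1k$. We also have $\alpha_1>0$, since $k<ck^3$. Set $p=\frac1k$. Multiply \eqref{eq:adm} for $\alpha_0$ by $(1-p)\alpha_1$, multiply \eqref{eq:adm} for $\alpha_1$ by $p\alpha_0$, and add. The result is a nonnegative multiple of $x$ plus $\alpha_0\alpha_1z(p)$, and the two coefficients sum to $(1-p)\alpha_1+p\alpha_0>0$. Therefore
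\[
\alpha=\frac{\alpha_0\alpha_1}{(1-p)\alpha_1+p\alpha_0}\le\frac{\alpha_0}{1-p}
\]
is admissible at $p$. Since $\mu(p)\ge k^2$, dividing \eqref{eq:wel} by $\mu(p)$ gives $\alpha\ge c-\frac1k$. Hence
\[
c-\frac2k\ \le\ \Big(1-\frac1k\Big)\Big(c-\frac1k\Big)\ \le\ \alpha_0\ \le\ 1-c+\frac1k .
\]
Thus $2c-1\le3/k$, contrary to the choice of $k$. \qed

\begin{remark}
The welfare loss does not come from a DM who is bound to lose and therefore plays carelessly. In the equilibria above she wins. Moreover, letting the AD, rather than the DM, see $X_2$ in $G'$ shows in the same way that $v(p)\le0$. So the admissible probabilities are exactly her optimal strategies in $G(p)$.
\end{remark}

\subsection{Proof of Theorem~\ref{theo:seq}}

Let every arm pay $1$ or $K$. For each action pair $(a,b)$ define the affine function
\[
g_{ab}(p)=(1-p)\,s(a,b,1)+p\,s(a,b,K).
\]
Each of these finitely many functions is identically zero or has at most one root. So there are $0<p<p'<1$ such that, for every $(a,b)$, the numbers $g_{ab}(p)$ and $g_{ab}(p')$ are both positive, both negative, or both zero. They are then favorable to the same agent, and we say that this agent \emph{owns} the pair $(a,b)$.

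Either the leader has an action after which every reply gives a pair owned by the leader, or the follower has, for every action of the leader, a reply that gives a pair owned by the follower. In both cases some agent $AG$ can force, without any signal, a pair that $AG$ owns.

Now let $Z_1,\dots,Z_n$ be independent and uniform on $\{p,p'\}$. Given $Z$, let the arms be independent, with $\Prob[X_a=K\mid Z]=Z_a$. The arms are then independent under the prior as well. Let $AG$ see nothing, and let the opponent see $Z$. Since $n\ge2$,
\[
\Delta(I)=(K-1)\Big(\E\big[\max_aZ_a\big]-\E[Z_1]\Big)>0,
\]
so the opponent is strictly more informed in the fixed environment $I[t]=I$.

Let $AG$ force an owned pair in every period. Given the past, $Z$, and the pair $(a,b)$ that is played, the expected score is $g_{ab}(Z_a)$. This number lies in a fixed finite set of numbers favorable to $AG$. So $AG$ secures the least advantageous member of that set, and is selected almost surely by Lemma~\ref{lem:avg}. \qed

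\end{document}
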